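\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Prandtl system with large analytic data]{Global existence and blow-up of solutions to Prandtl system with large analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Prandtl system with an impulsively started outflow of speed $\ka$. The initial data are analytic in the tangential variable, of arbitrary size $A$, and not monotone. We prove that the solution is global and converges to the Rayleigh layer if $\ka\geq\exp(C(1+A^2))$. This threshold is sharp up to the constant: for large $A$, there is a datum of size at most $A$ whose solution breaks down in finite time for every $0\leq\ka\leq\exp(cA^2)$. The data need only decay algebraically in the normal variable, and the exponent is optimal up to the endpoint. The existence proof shows that the shear created at the wall spreads through the data and damps them before the radius of analyticity is used up.
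\end{abstract}

\maketitle

\section{Introduction}

Near a wall, a fluid of small viscosity $\nu$ adjusts to the no-slip condition across a layer of width $\sqrt\nu$. Prandtl \cite{Pr} derived the equations of this layer:
\begin{equation}\label{P}
\left\{\begin{array}{l}
\p_tU+U\p_xU+V\p_yU-\p_y^2U+\p_xp=0,\qquad (x,y)\in\R\times\R_+,\\
\p_xU+\p_yV=0,\\
U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to\infty}U=U^e(t,x),
\end{array}\right.
\end{equation}
where $\p_tU^e+U^e\p_xU^e+\p_xp=0$. Breakdown of its solutions is the mathematical counterpart of separation of the layer from the wall. It is therefore a basic problem to decide which data and outflows give global solutions.

The term $V\p_yU$ contains a tangential derivative that the diffusion cannot absorb, and the linearization at a non-monotone shear flow can be ill-posed in Sobolev spaces \cite{GD}. Accordingly, the existence theory has two branches.

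$\bullet$ For data that are monotone in $y$, local solutions were constructed by Oleinik (see \cite{OS}) and later by energy methods in \cite{AWXY,MW}. Xin and Zhang \cite{XZ} obtained global weak solutions under a favorable pressure. Their uniqueness and interior regularity were studied in \cite{XZZ}, and Jia, Lei and Yuan \cite{JLY} recently obtained global classical solutions for constant outflow.

$\bullet$ Without monotonicity, \eqref{P} is locally well-posed for analytic data \cite{SC,LCS,KV} and for Gevrey 2 data \cite{DG}. The long time results concern small data. After the work of Zhang and Zhang \cite{ZZ}, Ignatova and Vicol \cite{IV} proved almost global existence near the error function profile, for any constant outflow. Global existence theorems for small data with Gaussian decay are given by Paicu and Zhang \cite{PZ} and, in the Gevrey 2 class, by Wang, Wang and Zhang \cite{WWZ}.

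For large non-monotone data, the known results go in the opposite direction. E and Engquist \cite{EE} proved blow-up for zero outflow; see also \cite{KVW,CGIM}. These proofs use a closed equation on a line where $U$ vanishes, which is not available when the outflow is a nonzero constant.

In this paper we remove both smallness and monotonicity, and we determine how fast a constant outflow has to be in order to prevent breakdown. We take $U^e=\ka\geq0$ and $U|_{t=0}=\ka+u_0$. Equivalently, the outer fluid is at rest and the wall starts to slide with speed $\ka$ at $t=0$. When $u_0=0$ the solution is the Rayleigh layer $\ka E$, where
\[
E(t,y):=\frac1{\sqrt{\pi t}}\int_0^ye^{-\frac{z^2}{4t}}\,dz.
\]
In general $u:=U-\ka E$ and $v:=V$ solve
\begin{equation}\label{equ}
\left\{\begin{array}{l}
\p_tu+(\ka E+u)\p_xu+v\,\p_y(\ka E+u)-\p_y^2u=0,\qquad v=-\int_0^y\p_xu\,dy',\\
u|_{y=0}=0,\qquad \lim_{y\to\infty}u=0,\qquad u|_{t=0}=u_0.
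\end{array}\right.
\end{equation}

To get estimates that are uniform in $\ka$, we use the good unknown of \cite{IV}, normalized so that it makes sense at $t=0$:
\[
g:=\Gamma u,\qquad \Gamma:=2t\p_y+y.
\]
The operator $\Gamma$ commutes with $\p_t-\p_y^2$ and annihilates $\p_yE$. Since $\p_yv=-\p_xu$, we have
\begin{equation}\label{comm}
\Gamma(E\p_xu+v\p_yE)=E\p_xg,\qquad \Gamma(u\p_xu+v\p_yu)=u\p_xg+v(\p_yg-u).
\end{equation}
Hence
\begin{equation}\label{eqg}
\left\{\begin{array}{l}
\p_tg+\ka E\p_xg-\p_y^2g=F:=-u\p_xg-v(\p_yg-u),\\
\p_yg|_{y=0}=0,\qquad g|_{t=0}=yu_0.
\end{array}\right.
\end{equation}

Let $\wh a(\xi,y)=\int_\R e^{-ix\xi}a(x,y)\,dx$. We measure data and solutions by
\[
\|a\|_{\ga}:=\sup_{\xi\in\R}\,e^{2|\xi|}\int_0^\infty(1+y)^\ga|\wh a(\xi,y)|\,dy,\qquad
|a|_\rho:=\int_\R e^{\rho|\xi|}\|\wh a(\xi,\cdot)\|_{L^1}\,d\xi .
\]
Fixing the initial radius to be $2$ is no restriction, because \eqref{P} is invariant under $(x,U,V)\mapsto(\delta x,\delta U,V)$.

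We call a real function $u_0$ \emph{admissible} if $u_0|_{y=0}=0$ and $|\p_y^ju_0|_1<\infty$ for $j=0,1,2$. This condition is only qualitative. A solution of \eqref{equ} is \emph{regular} on $[0,T]$ if it is smooth for $0<t\leq T$, $y\geq0$, and if $u$ and $\p_yu$ belong to $C([0,T];\mathcal C_0)$. Here $\mathcal C_0$ is the space of continuous functions on $\R\times[0,\infty)$ that tend to zero at infinity, with the supremum norm.

Our main results are the following two theorems.

\begin{thm}\label{th1}
Let $1<\ga\leq2$ and $\frac12<\beta<\frac\ga2$. There is a constant $C_0=C_0(\beta,\ga)$ with the following property. Let $u_0$ be admissible with $A:=\|u_0\|_\ga<\infty$, and let
\begin{equation}\label{thr}
\log\ka\geq C_0(1+A^2).
\end{equation}
Then \eqref{equ} has a global regular solution, and
\begin{gather}
|u(t)|_{\frac12}\leq\frac{C_0A}{(1+t\log\ka)^{\beta}},\qquad
\int_0^\infty|\p_yu(t)|_{\frac12}\,dt\leq\frac{C_0A}{\sqrt{\log\ka}},\label{dec1}\\
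\|u(t)\|_{L^\infty}\leq C_0A\,t^{-\frac12-\beta}\qquad\text{for }t\geq1.\label{dec2}
\end{gather}
On each interval $[0,T]$, it is the only regular solution such that, for some $\rho>0$,
\begin{equation}\label{class}
\sup_{0\leq t\leq T}|u(t)|_\rho+\int_0^T|\p_yu(t)|_\rho\,dt<\infty.
\end{equation}
\end{thm}

\begin{thm}\label{th2}
{\rm(1)} There are absolute constants $A_0,c_0>0$ with the following property. For every $A\geq A_0$ there is a smooth admissible $u_0$, with $\|u_0\|_\ga\leq A$ for all $\ga\leq2$, such that for every
\[
0\leq\ka\leq e^{c_0A^2}
\]
the system \eqref{equ} has no regular solution on $[0,(c_0A^2)^{-1}]$.

{\rm(2)} Let $0\leq\ga<1$. For every $\ka\geq0$ there are smooth admissible data, with $\|u_0\|_\ga$ arbitrarily small, for which \eqref{equ} has no global regular solution.
\end{thm}

\begin{rmk}
(1) Fix $\ga\in(1,2]$. Let $\ka_*(A)$ be the infimum of the speeds beyond which all admissible data with $\|u_0\|_\ga\leq A$ give global regular solutions. The two theorems say that, for large $A$,
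\[
c_0A^2\leq\log\ka_*(A)\leq2C_0A^2.
\]
The reason is that analytic data of size $A$ survive on their own for a time of order $A^{-2}$, while at time $t$ the shear of $\ka E$ is strong up to the height $\sqrt{t\log\ka}$. It has to reach the data in time.

(2) The profile $\ka+u_0$ is not monotone in $y$ unless $u_0=0$. The rate in \eqref{dec2} is faster than the rate $t^{-1}$ of the Dirichlet heat equation. The data in Theorem \ref{th2} do have regular analytic solutions for a short time (see Remark \ref{rloc}), so that theorem describes a breakdown in finite time.

(3) We do not treat the endpoint $\ga=1$, periodic data, or three dimensions. We also make no claim about the inviscid limit of the Navier--Stokes system.
\end{rmk}

\begin{rmk}
(1) The unknown $g$ and the cancellation in \eqref{comm} are due to Ignatova and Vicol \cite{IV}, following \cite{MW}. Letting the solution drive its own radius of analyticity is Chemin's method \cite{Ch}, which is used for \eqref{P} in \cite{ZZ,IV,PZ}. The enhancement of dissipation by a strong flow \cite{CKRZ} has been used to suppress blow-up in the Keller--Segel system \cite{KX,BH,DSW}. The new difficulties here are that the nonlinearity loses a derivative, and that the shear is absent at $t=0$ and is always negligible for large $y$. The proof of Theorem \ref{th2} combines a barrier in Crocco variables, in the manner of \cite{OS}, with the Lagrangian picture of separation of van Dommelen and Shen \cite{VS}.

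(2) The paper \cite{PZ} was our starting point, but we do not use its theorem. Its proof relies on $\int_0^\infty u\,dy$ remaining zero. We could not verify this step: for zero outflow,
\[
\p_t\int_0^\infty u\,dy+\p_x\int_0^\infty u^2\,dy=-\p_yu|_{y=0}.
\]
No condition on the mean is needed below.
\end{rmk}

We finish with some notation. The letters $C,c$ denote positive absolute constants, unless a dependence is indicated. We write $\w\xi:=1+|\xi|$. Norms of functions of $y$ are taken over $\R_+$, and suprema in $\xi$ are essential suprema.

\section{Weighted norms and functional framework}

Fix $\ga\in(1,2]$. For $R>0$, $0\leq t\leq R^2$ and a function $a$ of $y$, we set
\[
\varpi_R(t,y):=\frac{(1+y/R)^\ga}{y+\sqrt t},\qquad \|a\|_{t,R}:=\int_0^\infty\varpi_R(t,y)|a(y)|\,dy,
\]
and, for $t>0$,
\[
[a]_{t,R}:=\|\p_ya\|_{t,R}+t^{-\frac12}\|a\|_{t,R}.
\]
These norms decrease as $R$ increases. The parameter $R$ will be the height reached by the shear. We have
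\[
\frac{z+\sqrt s}{y+\sqrt t}\leq1+\frac{|y-z|}{\sqrt t}\quad\text{for }s\leq t,\qquad \frac{R+y}{R+z}\leq1+\frac{|y-z|}R,
\]
and therefore
\begin{equation}\label{mod}
\varpi_R(t,y)\leq\varpi_R(s,z)\Bigl(1+\frac{|y-z|}{\sqrt{t-s}}\Bigr)^3\qquad\text{for }0\leq s<t\leq R^2.
\end{equation}

The first lemma recovers $u$ from $g$.

\begin{lem}\label{lrec}
Let $0<t\leq R^2$, $a(0)=0$ and $f=\Gamma a$, with $[f]_{t,R}<\infty$. Then
\begin{gather}
\int_0^\infty(1+y/R)^\ga|a|\,dy\leq C\|f\|_{t,R},\qquad \|a\|_{L^\infty}\leq\frac R{2t}\|f\|_{t,R},\label{rec1}\\
\|a\|_{t,R}+\|a\|_{L^\infty}+\|\p_ya\|_{L^1}\leq C[f]_{t,R}.\label{rec2}
\end{gather}
\end{lem}

\begin{proof}
Solving the differential equation gives
\[
a(y)=(\mathcal Rf)(y):=\frac1{2t}\int_0^ye^{\frac{z^2-y^2}{4t}}f(z)\,dz.
\]
Write $y=z+r$. Since $(1+r/\sqrt t)^2e^{-r^2/(4t)}\leq Ce^{-r/(2\sqrt t)}$, we get
\[
\frac1{2t}\int_z^\infty\Bigl(1+\frac yR\Bigr)^\ga e^{\frac{z^2-y^2}{4t}}dy
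\leq\frac C{2t}\Bigl(1+\frac zR\Bigr)^\ga\int_0^\infty e^{-\frac{(z+\sqrt t)r}{2t}}dr=C\varpi_R(t,z).
\]
This proves the first inequality in \eqref{rec1}. The second follows from $\varpi_R\geq1/R$.

The first inequality gives $\|a\|_{t,R}\leq Ct^{-1/2}\|f\|_{t,R}$. Next, $\Gamma\p_ya=\p_yf-a$ and $2t\p_ya(0)=f(0)$, so
\[
\p_ya=\frac{f(0)}{2t}e^{-\frac{y^2}{4t}}+\mathcal R(\p_yf-a).
\]
Integrating the derivative of $f/(y+\sqrt t)$ over $\R_+$ shows that $|f(0)|\leq\sqrt t\,[f]_{t,R}$. Together with the bound on $\mathcal R$, this gives $\|\p_ya\|_{L^1}\leq C[f]_{t,R}$. Finally, $\|a\|_{L^\infty}\leq\|\p_ya\|_{L^1}$.
\end{proof}

\begin{lem}\label{lprod}
Let $0<t\leq R^2$, $u|_{y=0}=0$, $v=-\int_0^y\p_xu\,dy'$ and $g=\Gamma u$. Then the function $F$ in \eqref{eqg} satisfies
\[
\|\wh F(\xi)\|_{t,R}\leq C\int_\R|\eta|\,\|\wh g(\eta)\|_{t,R}\,[\wh g(\xi-\eta)]_{t,R}\,d\eta.
\]
\end{lem}

\begin{proof}
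For $u\p_xg$, we use $\|\wh u\|_{L^\infty}\leq C[\wh g]_{t,R}$. For $v(\p_yg-u)$, we use
\[
\|\wh v(\eta)\|_{L^\infty}\leq|\eta|\,\|\wh u(\eta)\|_{L^1}\leq C|\eta|\,\|\wh g(\eta)\|_{t,R},\qquad \|\p_y\wh g-\wh u\|_{t,R}\leq C[\wh g]_{t,R}.
\]
All three bounds follow from Lemma \ref{lrec}.
\end{proof}

\section{Main steps of the proof of Theorem \ref{th1}}

For $\alpha\in\R$ and $0\leq s\leq t$, let $S_\alpha(t,s)$ be the solution operator of
\begin{equation}\label{lin}
\p_tk+i\alpha E(t,y)k-\p_y^2k=0,\qquad\p_yk|_{y=0}=0.
\end{equation}
Let $\Pi_n$ be the Fourier projection onto $|\xi|\leq n$. We approximate \eqref{equ} by
\begin{equation}\label{app}
\left\{\begin{array}{l}
\p_tu-\p_y^2u=\Pi_n\cN(u),\qquad \cN(u):=-(\ka E+u)\p_xu-v\,\p_y(\ka E+u),\\
u|_{y=0}=0,\qquad u|_{t=0}=\Pi_nu_0,
\end{array}\right.
\end{equation}
where $v=-\int_0^y\p_xu\,dy'$ and $u_0$ is admissible with $\|u_0\|_\ga<\infty$. The next two lemmas need no uniformity in $\ka$. They are proved in Appendix \ref{sA}.

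\begin{lem}\label{lapp}
The system \eqref{app} has a solution $u=u^n=\Pi_nu^n$ on a maximal interval $[0,T^*)$, and for $T<T^*$,
\begin{equation}\label{qual}
\sup_{0<t\leq T}\,\sup_\xi\,\sum_{j=0}^2t^{\frac j2}\|(1+y)^\ga\p_y^j\wh u(t,\xi)\|_{L^1}<\infty.
\end{equation}
If $T^*<\infty$, then $\sup_\xi\|(1+y)^\ga\wh u(t,\xi)\|_{L^1}$ is unbounded as $t\to T^*$. For $0\leq T\leq t<T^*$ and $|\xi|\leq n$, the function $g=\Gamma u$ satisfies
\begin{equation}\label{duh}
\wh g(t,\xi)=S_{\ka\xi}(t,T)\wh g(T,\xi)+\int_T^tS_{\ka\xi}(t,s)\wh F(s,\xi)\,ds.
\end{equation}
\end{lem}

\begin{lem}\label{llim}
Suppose that all the $u^n$ exist on $[0,T]$ and are bounded, uniformly in $n$, in the norm \eqref{class} with $\rho=\frac12$. Then they converge, in the norm \eqref{class} with $\rho=0$, to a regular solution of \eqref{equ}. This is the only regular solution that satisfies \eqref{class} for some $\rho>0$.
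\end{lem}

In Section \ref{slin} we prove two linear estimates. The first says that the shear does no harm, however strong it is.

\begin{prop}\label{p1}
For all $\alpha\in\R$ and $0\leq s<t\leq T\leq R^2$,
\[
\|S_\alpha(t,s)a\|_{t,R}\leq C\|a\|_{s,R},\qquad\int_s^T[S_\alpha(t,s)a]_{t,R}\,dt\leq C\sqrt T\,\|a\|_{s,R}.
\]
\end{prop}

The second says that a strong shear damps everything below the height that it has reached.

\begin{prop}\label{p2}
Let $2\leq Q\leq L$, $t>0$ and $0\leq s\leq t/2$. Set $R'=\sqrt{Lt}$ and $R=R'/\sqrt Q$. If $|\alpha|t\geq e^{24L}$, then
\[
\|S_\alpha(t,s)a\|_{t,R'}\leq CQ^{-\frac\ga2}\|a\|_{s,R}.
\]
\end{prop}

In Section \ref{snl} we prove that the nonlinear solution stays close to the linear one, at a cost in the radius of analyticity that is independent of $\ka$ and $n$.

\begin{prop}\label{p3}
There is an absolute constant $C_1\geq2$ with the following property. Let $0\leq T<T'\leq R^2$, $T<T^*$ and $\lam\geq C_1$. Given $\rho_0$, let $X$ and $N$ be the $L^1_\xi$ and $L^\infty_\xi$ norms of $e^{\rho_0\w\xi}\|\wh g(T,\xi)\|_{T,R}$. Assume that
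\[
\rho_1:=\rho_0-C_1\lam\sqrt{T'}\,X>\tfrac12.
\]
Then $T^*>T'$. For $t\in[T,T']$, the $L^1_\xi$ and $L^\infty_\xi$ norms of $e^{\rho_1\w\xi}\|\wh g(t,\xi)\|_{t,R}$ are at most $C_1X$ and $C_1N$ respectively. Moreover,
\begin{gather}
\int_T^{T'}\!\!\int_\R e^{\rho_1\w\xi}[\wh g(t,\xi)]_{t,R}\,d\xi\,dt\leq C_1\sqrt{T'}\,X,\label{st1}\\
\int_\R e^{\rho_1\w\xi}\bigl\|\wh g(T',\xi)-S_{\ka\xi}(T',T)\wh g(T,\xi)\bigr\|_{T',R}\,d\xi\leq\frac{C_1X}\lam.\label{st2}
\end{gather}
\end{prop}

These statements imply the first theorem.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $Q\geq C_1$ be a constant, to be fixed in terms of $\beta$ and $\ga$, and let $L:=\frac1{25}\log\ka$. By \eqref{thr} we may assume that $L\geq Q$. Set
\[
T_0:=0,\qquad T_j:=Q^j/L\quad(j\geq1),\qquad R_j:=Q^{j/2}\quad(j\geq0).
\]
Then $T_j\leq T_{j+1}/2$, $T_{j+1}\leq R_j^2$ and $R_{j+1}=\sqrt{LT_{j+1}}=\sqrt Q\,R_j$.

We consider the solution of \eqref{app}. Starting from $\rho_0:=1$, let $X_j$ and $N_j$ be the $L^1_\xi$ and $L^\infty_\xi$ norms of $e^{\rho_j\w\xi}\|\wh g(T_j,\xi)\|_{T_j,R_j}$, and put
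\[
\rho_{j+1}:=\rho_j-C_1Q\sqrt{T_{j+1}}\,X_j,\qquad Z_j:=X_j+Q^{-j}N_j.
\]
We claim that for all $j\geq0$,
\begin{equation}\label{ind}
T^*>T_j\qquad\text{and}\qquad Z_j\leq9A\,Q^{-\beta j}.
\end{equation}
For $j=0$ this holds because $\|y\wh u_0(\xi)\|_{0,1}\leq Ae^{-2|\xi|}$.

Assume \eqref{ind} up to the index $j$. Since $\beta>\frac12$,
\begin{equation}\label{rad}
1-\rho_{j+1}\leq\frac{9C_1Q^{3/2}A}{\sqrt L}\sum_{i\geq0}Q^{(\frac12-\beta)i}\leq\frac14,
\end{equation}
provided that $C_0$ is large in terms of $Q$ and $\beta$. So Proposition \ref{p3} applies on $[T_j,T_{j+1}]$ with $R=R_j$ and $\lam=Q$. It gives $T^*>T_{j+1}$ and $N_{j+1}\leq C_1N_j$.

To bound $X_{j+1}$, we split the linear evolution in frequency. If $|\xi|\geq Q^{-j-1}$, then $\ka|\xi|T_{j+1}\geq\ka/L\geq e^{24L}$, and Proposition \ref{p2} applies. The other frequencies form a set of measure $2Q^{-j-1}$, on which we use Proposition \ref{p1}. Adding the error \eqref{st2}, we obtain
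\[
X_{j+1}\leq CQ^{-\frac\ga2}X_j+CQ^{-j-1}N_j+C_1Q^{-1}X_j.
\]
As $\ga\leq2$, it follows that $Z_{j+1}\leq C_2Q^{-\ga/2}Z_j$ with an absolute constant $C_2$. We fix $Q$ so that $C_2Q^{-\ga/2}\leq Q^{-\beta}$. This proves \eqref{ind}. In particular $T^*=\infty$ and $\rho_j\geq\frac34$ for all $j$.

From now on the constants may depend on $\beta$ and $\ga$. For $t\in[T_j,T_{j+1}]$ we have $1+Lt\leq2Q^{j+1}$. By \eqref{rec1}, Proposition \ref{p3} and \eqref{ind},
\[
|u(t)|_{\frac12}\leq CX_j\leq CA(1+Lt)^{-\beta}.
\]
By \eqref{rec2} and \eqref{st1},
\[
\int_0^\infty|\p_yu|_{\frac12}\,dt\leq C\sum_{j\geq0}\sqrt{T_{j+1}}\,X_j\leq\frac{CA}{\sqrt L}.
\]
If $t\geq1$, we may take $j\geq1$, so that $R_j\leq\sqrt{Lt}$. The second inequality in \eqref{rec1} then gives
\[
\|u(t)\|_{L^\infty}\leq CA\sqrt{L/t}\,(Lt)^{-\beta}\leq CA\,t^{-\frac12-\beta}.
\]
These bounds are independent of $n$. Lemma \ref{llim} provides the global regular solution and its uniqueness. The bounds pass to the limit, by Fatou's lemma and almost everywhere convergence along a subsequence, and give \eqref{dec1} and \eqref{dec2}.
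\end{proof}

\begin{rmk}\label{rloc}
Take $T=0$, $R=\rho_0=1$ and $\lam=C_1$ in Proposition \ref{p3}, and apply Lemma \ref{llim}. This gives a regular analytic solution on $[0,c(1+A^2)^{-1}]$ for every $\ka\geq0$. The lifespan in Theorem \ref{th2} (1) is therefore comparable to $A^{-2}$.
\end{rmk}

\section{The decay estimates for the linear equation}\label{slin}

Let $K(t,y;s,z)$ be the kernel of $S_\alpha(t,s)$. The potential in \eqref{lin} is bounded and purely imaginary. By the Feynman--Kac formula, $|K|$ is bounded by the Neumann heat kernel, so
\begin{equation}\label{gau}
|K(t,y;s,z)|\leq\frac1{\sqrt{\pi(t-s)}}\,e^{-\frac{(y-z)^2}{4(t-s)}}.
\end{equation}
Our norms are weighted $L^1$ norms. It therefore suffices to fix $(s,z)$ and to estimate $k(t,y):=K(t,y;s,z)$ in terms of $\varpi_R(s,z)$.

\begin{proof}[Proof of Proposition \ref{p1}]
By \eqref{mod} and \eqref{gau},
\begin{equation}\label{k0}
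\|k(t)\|_{t,R}\leq C\varpi_R(s,z).
\end{equation}
This proves the first estimate, and also handles the term $t^{-1/2}\|\cdot\|_{t,R}$ in the second.

For the derivative, let $\tau>0$ and $\phi(y):=e^{|y-z|/\sqrt\tau}$. Multiply \eqref{lin} by $\phi^2\bar k$, integrate, and take the real part. The potential drops out, and Young's inequality gives
\[
\frac d{dt}\|\phi k\|_{L^2}^2+\|\phi\,\p_yk\|_{L^2}^2\leq\frac4\tau\|\phi k\|_{L^2}^2.
\]
For $\tau\leq t-s\leq2\tau$, \eqref{gau} gives $\|\phi k\|_{L^2}^2\leq C\tau^{-1/2}$. Hence
\[
\int_{s+\tau}^{s+2\tau}\|\phi\,\p_yk\|_{L^2}^2\,dt\leq C\tau^{-\frac12}.
\]
If $s+2\tau\leq T$, then \eqref{mod} and the Cauchy--Schwarz inequality yield
\[
\int_{s+\tau}^{s+2\tau}\|\p_yk\|_{t,R}\,dt
\leq C\varpi_R(s,z)\,\tau^{-\frac14}\Bigl(\tau\int_0^\infty\Bigl(1+\frac{|y-z|}{\sqrt\tau}\Bigr)^6\phi^{-2}\,dy\Bigr)^{\frac12}
\leq C\sqrt\tau\,\varpi_R(s,z).
\]
Summing over $\tau=2^{-j}(T-s)$, $j\geq1$, completes the proof.
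\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The function $E$ is invariant under parabolic scaling. We may therefore assume that the final time is $1$, so that $s\leq\frac12$, $R'=\sqrt L$ and $|\alpha|\geq e^{24L}$. We have to show that
\begin{equation}\label{goal}
\|k(1)\|_{1,R'}\leq CQ^{-\frac\ga2}\varpi_R(s,z).
\end{equation}
If $z\geq R'$, then $\varpi_{R'}(s,z)\leq(2R/R')^\ga\varpi_R(s,z)$, and \eqref{goal} follows from \eqref{k0} with $R'$ in place of $R$.

Now let $z\leq\sqrt L$, and restrict $t$ to $I:=[\frac34,1]$. By \eqref{gau},
\begin{equation}\label{tail}
|k|+\|k(t)\|_{L^2}\leq C,\qquad |k(t,y)|\leq Ce^{-y^2/16}\quad\text{for }y\geq2\sqrt L.
\end{equation}
The energy identity shows that $\|k(t)\|_{L^2}$ is nonincreasing and that $\int_I\|\p_yk\|_{L^2}^2\,dt\leq C$.

We compare the phases of $k$ at two nearby heights. Put $\ell:=e^{-L}$ and
\[
W(t,y):=k(t,y+\ell)\overline{k(t,y)},\qquad D(t,y):=E(t,y+\ell)-E(t,y).
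\]
It follows from \eqref{lin} that
\begin{equation}\label{W}
i\alpha DW=-\p_tW+\p_y^2W-2\,\p_yk(t,y+\ell)\,\overline{\p_yk(t,y)}.
\end{equation}
Let $\chi(t,y)=\chi_0(t)\chi_1(y)$. Here $\chi_0\geq0$ is a fixed function in $C_c^\infty(\frac34,1)$ with integral $1$. The function $\chi_1\in C_c^\infty(\ell,3\sqrt L)$ takes values in $[0,1]$, equals $1$ on $[2\ell,2\sqrt L]$, and satisfies $|\chi_1^{(j)}|\leq C\ell^{-j}$ for $j\leq2$.

On the support of $\chi$ we have $D\geq c\,\ell\,e^{-16L/3}\geq ce^{-7L}$, and the derivatives of $D$ of order at most two are bounded. Hence $\|\chi/D\|_{C^2}\leq Ce^{23L}$. Testing \eqref{W} against $\chi/D$ gives
\[
\Bigl|\iint\chi W\,dy\,dt\Bigr|\leq\frac{Ce^{23L}}{|\alpha|}\leq Ce^{-L}.
\]
On the other hand,
\[
\Bigl|\iint\chi\,(W-|k|^2)\,dy\,dt\Bigr|\leq C\ell\int_I\|\p_yk\|_{L^2}\|k\|_{L^2}\,dt\leq Ce^{-L}.
\]
By \eqref{tail}, the regions $y\leq2\ell$ and $y\geq2\sqrt L$ contribute at most $Ce^{-L/2}$ to $\|k(t)\|_{L^2}^2$. Consequently
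\[
\|k(1)\|_{L^2}^2\leq\int_I\chi_0(t)\|k(t)\|_{L^2}^2\,dt\leq Ce^{-L/2}.
\]
We use this bound for $y\leq2\sqrt L$ and \eqref{tail} for $y\geq2\sqrt L$. Since $\varpi_{R'}(1,y)\leq1+y$, we get $\|k(1)\|_{1,R'}\leq CLe^{-L/4}$. Finally, $\varpi_R(s,z)\geq(1+\sqrt L)^{-1}$ and $L^{3/2}e^{-L/4}\leq C/L\leq CQ^{-\ga/2}$. This proves \eqref{goal}.
\end{proof}

\section{The analytic estimate of the good quantity $g$}\label{snl}

\begin{proof}[Proof of Proposition \ref{p3}]
We define $\theta$ and the radius $\rho(t):=\rho_0-\lam\theta(t)$ by
\[
\dot\theta(t)=\int_\R b(t,\xi)\,d\xi,\qquad\theta(T)=0,\qquad b(t,\xi):=e^{\rho(t)\w\xi}[\wh g(t,\xi)]_{t,R}.
\]
By \eqref{qual}, the quantities $\|\wh g\|_{t,R}$ and $\sqrt t\,[\wh g]_{t,R}$ are bounded on compact subintervals of $[0,T^*)$, and they vanish for $|\xi|>n$. So this differential equation has a unique absolutely continuous solution, and all the quantities absorbed below are finite. We work on the largest interval starting at $T$ on which $t\leq T'$, $t<T^*$ and $\rho(t)\geq\frac12$. Put
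\[
h(t,\xi):=e^{\rho(t)\w\xi}\|\wh g(t,\xi)\|_{t,R},\qquad f(t,\xi):=e^{\rho(t)\w\xi}\|\wh F(t,\xi)\|_{t,R}.
\]
Since $\w\eta+\w{\xi-\eta}-\w\xi\geq2(|\eta|-|\xi|)_+$, Lemma \ref{lprod} gives
\[
f(t,\xi)\leq C\int_\R|\eta|\,e^{-(|\eta|-|\xi|)_+}h(t,\eta)\,b(t,\xi-\eta)\,d\eta.
\]
The factor $|\eta|e^{-(|\eta|-|\xi|)_+}$ is bounded both by $\w\eta$ and by $\w\xi$. Therefore
\begin{equation}\label{ff}
\int_\R f\,d\xi\leq C\dot\theta\int_\R\w\xi h\,d\xi,\qquad f(t,\xi)\leq C\dot\theta\,\w\xi\,\|h(t)\|_{L^\infty_\xi}.
\end{equation}
By \eqref{duh} and Proposition \ref{p1},
\begin{equation}\label{hh}
h(t,\xi)\leq Ce^{-\lam\theta(t)\w\xi}h(T,\xi)+C\int_T^te^{-\lam(\theta(t)-\theta(s))\w\xi}f(s,\xi)\,ds.
\end{equation}

Let $J(t):=\int_T^t\int_\R f\,d\xi\,ds$. Multiply \eqref{hh} by $\dot\theta(t)\w\xi$ and integrate in $t$ and $\xi$. Each exponential gives a factor of at most $1/\lam$, so the first inequality in \eqref{ff} yields $J\leq C\lam^{-1}(X+J)$. Inserting the second inequality of \eqref{ff} into \eqref{hh} yields, in the same way,
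\[
\sup_{T\leq s\leq t}\|h(s)\|_{L^\infty_\xi}\leq CN+\frac C\lam\sup_{T\leq s\leq t}\|h(s)\|_{L^\infty_\xi}.
\]
If $\lam$ exceeds a suitable absolute constant, we conclude that
\begin{equation}\label{con}
J(t)\leq\frac{CX}\lam,\qquad\|h(t)\|_{L^1_\xi}\leq CX,\qquad\|h(t)\|_{L^\infty_\xi}\leq CN.
\end{equation}
Since $\rho$ is nonincreasing, \eqref{duh} and the second estimate of Proposition \ref{p1} give
\begin{equation}\label{th}
\theta(t)\leq C\sqrt{T'}\,(X+J(t))\leq C\sqrt{T'}\,X.
\end{equation}

Choose $C_1$ larger than all the constants above. Then $\rho(t)\geq\rho_1>\frac12$, so the constraint on $\rho$ never stops the argument. By \eqref{con} and \eqref{rec1}, $\sup_\xi\|(1+y)^\ga\wh u\|_{L^1}$ stays bounded, and Lemma \ref{lapp} gives $T^*>T'$. The bounds on $\wh g$ follow from \eqref{con}, and \eqref{st1} follows from \eqref{th}. The left side of \eqref{st2} is at most $CJ(T')$ by \eqref{duh}, which completes the proof.
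\end{proof}

\section{Blow-up below the threshold}

We show that a thin jet far from the wall overtakes the slower fluid around it before the Rayleigh layer arrives. Let $M\geq3200$ be a large absolute constant. For $\lam\geq8$, set
\begin{equation}\label{jet}
m:=M\lam^2,\qquad u_0(x,y):=m\,e^{-x^2}\Bigl(\frac1{\cosh\lam(y-1)}-\frac1{\cosh\lam(y+1)}\Bigr).
\end{equation}
This datum is smooth and admissible, with $0\leq u_0\leq m$ and $\|u_0\|_\ga\leq CM\lam$ for $\ga\leq2$. With $\e:=4me^{-\lam}$, it also satisfies
\begin{equation}\label{slope}
|\p_yu_0|\leq\lam(u_0+\e)\leq\sqrt2\,\lam\sqrt{\e^2+u_0^2}.
\end{equation}

\begin{prop}\label{p4}
If $M$ is large enough and $0\leq\ka\leq e^{\lam^2}$, then \eqref{equ} with the datum \eqref{jet} has no regular solution on $[0,T]$, where $T:=25/m$.
\end{prop}

Suppose that such a solution exists. We write
\[
U=\ka E+u,\qquad w:=U-\ka,\qquad\omega:=\p_yU,\qquad\cL:=\p_t+U\p_x+v\p_y-\p_y^2.
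\]
Then $\cL w=\cL\omega=0$, and $\p_y\omega=0$ on the wall. Since $w\leq u\leq U$ and $u\in C([0,T];\mathcal C_0)$, the maximum principle gives $-\ka\leq w\leq m$. For the same reason, $\{w\geq m/8\}$ is contained in a compact subset of $[0,T]\times\R\times(0,\infty)$. The main point is that the vorticity on this set does not feel the size of $\ka$.

\begin{lem}\label{lbar}
We have $|\omega|\leq C\lam m$ wherever $w\geq m/8$. The constant does not depend on $M$.
\end{lem}

\begin{proof}
For $t>0$, consider the solution of the heat equation
\[
H(t,\eta):=\ka(E(t,\eta)-1)+\e e^{4\lam^2t}\sinh(2\lam\eta).
\]
It increases from $-\ka$ to $\infty$ as $\eta$ runs over $[0,\infty)$. Define $B$ by $B(t,H(t,\eta))=\p_\eta H(t,\eta)$. The heat equation and $\p_\eta^2H(t,0)=0$ give
\[
\p_tB=B^2\p_w^2B,\qquad\p_wB(t,-\ka)=0.
\]
If $w=H(t,\eta)$, then $w\leq\e e^{4\lam^2t}\sinh(2\lam\eta)$, and so
\begin{equation}\label{B}
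\begin{split}
B(t,w)&=\ka\,\p_yE(t,\eta)+2\lam\e e^{4\lam^2t}\cosh(2\lam\eta)\\
&\geq\ka\,\p_yE(t,\eta)+2\lam\sqrt{\e^2+w_+^2}.
\end{split}
\end{equation}
We claim that $|\omega|\leq B(t,w)$ for $0<t\leq T$.

\emph{Small times and infinity.} Suppose that $|\p_yu(t,x,\cdot)|<2\lam\e$ on $[0,y]$. Then $u(t,x,y)\leq2\lam\e y$, so $w\leq H(t,y)$ and $\eta\leq y$. As $\p_yE$ decreases in $y$, \eqref{B} gives $|\omega|<B$ at $(t,x,y)$. This applies for all $t$ and $y$ when $|x|$ is large. By the first inequality in \eqref{slope}, it also applies for small $t$ and $y\leq y_0$, if $y_0>0$ is small.

On $y\geq y_0$, we have $(w,\omega)\to(u_0,\p_yu_0)$ uniformly as $t\to0$. Thus \eqref{slope} and \eqref{B} give $|\omega|<B$ there for small $t$. Finally, $|\omega|<2\lam\e\leq B$ for large $y$. So the claim can fail only inside a compact set on which $t>0$.

\emph{Comparison.} The functions $z_\pm:=\pm\omega-B(t,w)$ satisfy
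\[
\cL z_\pm=(\p_w^2B)(\omega^2-B^2)=(\p_w^2B)(B\pm\omega)\,z_\pm,\qquad\p_yz_\pm|_{y=0}=0.
\]
If $z_\pm$ were positive somewhere, then $e^{-\mu t}(2-e^{-y})z_\pm$ would attain a positive maximum in that compact set. The maximum cannot lie on the wall, because the $y$ derivative would be positive there. For large $\mu$ it cannot lie in $y>0$ either, because all coefficients are bounded on the compact set. This proves the claim.

\emph{The size of $B$.} Let $w=H(t,\eta)\geq m/8$. Since $4\lam^2T\leq1$, we have $e^{2\lam\eta}\geq e^{\lam}/(16e)$, and hence $\eta\geq\frac14$. Also $\ka\leq e^{m/3200}\leq e^{1/(128t)}$. Therefore
\[
\ka(1-E(t,\eta))\leq\ka e^{-\frac1{64t}}\leq1,\qquad\ka\,\p_yE(t,\eta)\leq t^{-\frac12}e^{-\frac1{128t}}\leq C.
\]
It follows that $\e e^{4\lam^2t}\sinh(2\lam\eta)\leq m+1$. The equality in \eqref{B} now gives $B\leq C\lam m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
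The constants in this proof do not depend on $M$.

\emph{Fast fluid moves almost freely.} Choose smooth functions $\chi,\zeta:\R\to[0,1]$ as follows: $\chi=0$ on $(-\infty,\frac18]$ and $\chi=1$ on $[\frac14,\infty)$, while $\zeta=0$ on $[-2,2]$ and $\zeta=1$ outside $(-3,3)$. Put
\[
\varphi(t,x,U):=\chi\Bigl(\frac{U-\ka}m\Bigr)\zeta(x-tU),\qquad\Phi(t,x,y):=\varphi(t,x,U(t,x,y)).
\]
We have $\p_t\varphi+U\p_x\varphi=0$, and $|\p_U^2\varphi|\leq Cm^{-2}$ for $t\leq T$. By Lemma \ref{lbar},
\[
\cL\Phi=-\omega^2\,\p_U^2\varphi\leq C\lam^2.
\]
The function $\Phi$ is continuous and has compact support in $y>0$. It vanishes at $t=0$, because $u_0\geq m/8$ forces $|x|<2$. The maximum principle gives $\Phi\leq C\lam^2T=25C/M<1$ for large $M$. Hence
\begin{equation}\label{free}
w(T,x,y)\geq m/4\quad\Longrightarrow\quad|x-TU(T,x,y)|<3.
\end{equation}

\emph{Some fast fluid survives.} For $q\geq m/4$, let $I_q(t):=\iint(w-q)_+^3\,dx\,dy$. Since $(U,v)$ is divergence free,
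\[
I_q'(t)=-6\iint(w-q)_+\,\omega^2\,dx\,dy.
\]
In particular $I_{m/4}(t)\leq I_{m/4}(0)\leq Cm^3/\lam$, so the set $\{w(t)\geq m/2\}$ has area at most $C/\lam$. Moreover $u_0\geq\frac34m$ when $|x|\leq\frac14$ and $|y-1|\leq\frac1{4\lam}$, so $I_{m/2}(0)\geq cm^3/\lam$. Using Lemma \ref{lbar} again, we find
\[
I_{m/2}(T)\geq\frac{cm^3}\lam-\frac{CTm(\lam m)^2}\lam\geq\Bigl(c-\frac{25C}M\Bigr)\frac{m^3}\lam>0
\]
for large $M$. Thus $w(T,x_1,y_1)>m/2$ at some point $(x_1,y_1)$.

\emph{Contradiction.} Since $w(T,x_1,y)\to0$ as $y\to\infty$, there is $y_2$ with $w(T,x_1,y_2)=m/4$. Applying \eqref{free} at both points gives
\[
\frac{25}4=\frac{Tm}4<T\bigl(U(T,x_1,y_1)-U(T,x_1,y_2)\bigr)<6,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $M$ as in Proposition \ref{p4}. For (1), take $\lam=\sqrt{c_0}\,A$ in \eqref{jet}. We choose $c_0$ so small that $\|u_0\|_\ga\leq A$, and $A_0$ so large that $\lam\geq8$. Since $T\leq\lam^{-2}$, the assertion follows from Proposition \ref{p4}.

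For (2), let $Y\geq1$ and $\lam^2=64+\log(1+\ka Y^2)$. With $u_0$ as in \eqref{jet}, consider the datum $u_0^Y(x,y):=Y^{-2}u_0(x,y/Y)$. Suppose that it gives a global regular solution $u$ for the speed $\ka$. Then $Y^2u(Y^2t,x,Yy)$ is a global regular solution with datum $u_0$ and speed $\ka Y^2\leq e^{\lam^2}$, contrary to Proposition \ref{p4}. For $\ga<1$ we have $\|u_0^Y\|_\ga\leq CM\lam Y^{\ga-1}$, which tends to zero as $Y\to\infty$.
\end{proof}

\appendix
\section{The proof of Lemmas \ref{lapp} and \ref{llim}}\label{sA}

Here the constants may depend on $\ka$, on $T$ and on the assumed bounds. We denote by $P_D(t)$ and $P_N(t)$ the Dirichlet and Neumann heat semigroups on $\R_+$. Solutions of \eqref{app} are understood through Duhamel's formula for $P_D$.

\begin{proof}[Proof of Lemma \ref{lapp}]
Let $\|a\|_*:=\sup_{|\xi|\leq n}\|(1+y)^\ga\wh a(\xi)\|_{L^1}$. For $0<\tau\leq1$ and $j\leq2$,
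\[
\|\p_y^jP_D(\tau)a\|_*\leq C\tau^{-\frac j2}\|a\|_*.
\]
If $a|_{y=0}=0$, we also have $\|\p_y^2P_D(\tau)a\|_*\leq C\tau^{-1/2}\|\p_ya\|_*$.

Start from a time $t_0\in[0,T]$ and write $\tau=t-t_0$. We work with functions $u=\Pi_nu$ that vanish on the wall, with the norm
\[
\|u\|_{\mathcal Y}:=\sup_{0<\tau\leq\tau_0}\sum_{j=0}^2\tau^{\frac j2}\|\p_y^ju\|_*.
\]
Recall that $\|\wh u\|_{L^\infty}\leq\|\p_y\wh u\|_{L^1}$ and $\|\wh v\|_{L^\infty}\leq n\|\wh u\|_{L^1}$. These give
\[
\|\Pi_n\cN(u)\|_*+\tau^{\frac12}\|\p_y\Pi_n\cN(u)\|_*\leq C_n\bigl(\|u\|_{\mathcal Y}+\tau^{-\frac12}\|u\|_{\mathcal Y}^2\bigr),
\]
and the corresponding bound for differences. Also $\cN(u)$ vanishes on the wall. Splitting the Duhamel integral at $\tau/2$, we see that its $\mathcal Y$ norm is at most $C_n\sqrt{\tau_0}\,(\|u\|_{\mathcal Y}+\|u\|_{\mathcal Y}^2)$. The contraction principle gives a solution for a time $\tau_0$ that depends only on $n$, $\ka$, $T$ and $\|u(t_0)\|_*$. This proves \eqref{qual} and the continuation criterion.

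Write $\Gamma_t$ for $\Gamma$ at time $t$. It commutes with the heat operator and maps odd functions to even functions. Hence $\Gamma_tP_D(t-s)a=P_N(t-s)\Gamma_sa$ when $a$ vanishes on the wall. Apply $\Gamma_t$ to Duhamel's formula for $u$ and use \eqref{comm}. For $|\xi|\leq n$, we obtain Duhamel's formula in $L^1$ for $\wh g$, with the semigroup $P_N$ and the source $-i\ka\xi E\wh g+\wh F$. Since the potential is bounded, this is equivalent to \eqref{duh}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{llim}]
Since $0\leq E\leq1$ and $\|\p_yE\|_{L^1}=1$, we have for $\rho\geq0$
\begin{equation}\label{NN}
|\cN(u)|_\rho\leq2(\ka+|\p_yu|_\rho)\,|\p_xu|_\rho.
\end{equation}

\emph{Convergence and uniqueness.} Let $u$ and $\tilde u$ be bounded in the norm \eqref{class} for some $\rho>0$. Suppose that they solve the Dirichlet heat equation with the sources $\cN(u)+r$ and $\cN(\tilde u)+\tilde r$. Put $d:=u-\tilde u$, let $f(t)$ be the $|\cdot|_0$ norm of the difference of the sources, and let $J(t):=|d(0)|_0+\int_0^tf\,ds$. Then $|d(t)|_0\leq J(t)$, and
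\begin{gather*}
f\leq|r-\tilde r|_0+2(\ka+|\p_yu|_0)|\p_xd|_0+2|\p_x\tilde u|_0\,|\p_yd|_0,\\
|\p_yd(t)|_0\leq Ct^{-\frac12}|d(0)|_0+C\int_0^t(t-s)^{-\frac12}f(s)\,ds.
\end{gather*}
The second inequality gives, for $\mu>0$,
\[
\int_0^te^{-\mu s}|\p_yd|_0\,ds\leq C\mu^{-\frac12}\Bigl(|d(0)|_0+\int_0^te^{-\mu s}f\,ds\Bigr).
\]
As $|\p_x\tilde u|_0$ is bounded, a large $\mu$ allows us to absorb the last term in the bound on $f$.

Let $\Omega(J):=J\log(e+1/J)$. Splitting the frequencies at $|\xi|=\frac2\rho\log(e+1/J)$ shows that $|\p_xd|_0\leq C\Omega(J)$. Thus
\[
J(t)\leq C\Bigl(|d(0)|_0+\int_0^T|r-\tilde r|_0\,ds\Bigr)+C\int_0^t(\ka+|\p_yu|_0)\,\Omega(J)\,ds.
\]
By Osgood's lemma, $J(T)$ tends to zero with the first bracket, and then so does $\int_0^T|\p_yd|_0\,dt$. This proves uniqueness.

For $u^n$, the remainder is $(\Pi_n-1)\cN(u^n)$. By \eqref{NN} with $\rho=\frac14$, the time integral of its $|\cdot|_0$ norm is at most $Ce^{-n/4}$. So $(u^n)$ is a Cauchy sequence. Its limit $u$ satisfies \eqref{class} with $\rho=\frac12$, and
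\[
u(t)=P_D(t)u_0+\int_0^tP_D(t-s)\cN(u(s))\,ds.
\]

\emph{Regularity.} For $0<\rho'<\rho\leq\frac12$, \eqref{NN} and the admissibility of $u_0$ give
\[
|\p_yu(t)|_{\rho'}\leq C+C\int_0^t(t-s)^{-\frac12}(1+|\p_yu(s)|_\rho)\,ds.
\]
The kernel belongs to $L^{3/2}(0,T)$. Three applications of Young's inequality improve the time integrability from $L^1$ to $L^{3/2}$, $L^3$ and $L^\infty$.

The remaining bounds hold in $L^\infty(0,T;L^1(e^{\rho|\xi|}d\xi))$, with a positive $\rho$ that decreases at each step. First, $\wh{\cN(u)}$ is bounded with values in $L^1_y$. The operator $\p_yP_D(t)$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$ with norm at most $Ct^{-3/4}$. So $\p_y\wh u$ is bounded with values in $L^2_y$. The same is then true of $\wh{\cN(u)}$, because $|\wh v\,\p_yE|\leq y\,\p_yE\,\|\xi\wh u\|_{L^\infty}$.

Consequently the Duhamel integral and its $y$ derivative belong to $C([0,T];\mathcal C_0)$; the decay in $x$ follows from the Riemann--Lebesgue lemma. The same holds for $P_D(t)u_0$, since $u_0$ is admissible.

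Finally, each $\p_x^ku$ solves a one-dimensional Dirichlet heat problem whose source is bounded and contains at most one $y$ derivative of the functions $\p_x^lu$. The usual parabolic estimates up to the boundary, applied repeatedly and for all $k$, show that $u$ is smooth for $t>0$.
\end{proof}

\end{document}
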